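\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\df}{\coloneqq}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

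\begin{document}

\title[Principal eigenvalues with heavy-tailed kernels]
{Sharp tests for existence and uniqueness of principal eigenfunctions of
elliptic operators with heavy-tailed rough kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider integro-differential operators in unbounded domains whose kernels
are measurable and decay like $|x-y|^{-d-\alpha}$. We prove a Harnack inequality
for ratios of positive solutions whose constant grows at most like an explicit
power of the positive part of the potential, and is independent of the negative
part and of the domain. The method yields two series tests of Wiener type. Under
the first, a principal eigenfunction exists if and only if the torsion function
is infinite. Under the second, the generalized principal eigenvalue is simple.
Both tests are optimal, in every dimension. In particular, the principal
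eigenvalue of $-(-\Delta)^{\alpha/2}+c$ is simple for every bounded $c$ and every
unbounded open set if and only if $d+\alpha\le3$. For second order operators in
nondivergence form with nonsymmetric jumps the threshold is $d+\alpha\le 2$.
\end{abstract}

\maketitle

\section{Introduction}

The generalized principal eigenvalue governs the maximum principle, persistence
in reaction-diffusion models and the value of risk-sensitive control problems.
For second order operators its theory is developed by
Berestycki--Nirenberg--Varadhan \cite{BNV} in bounded domains and by
Berestycki--Rossi \cite{BR} in unbounded ones. For nonlocal operators see
Berestycki--Roquejoffre--Rossi \cite{BRR}, Berestycki--Coville--Vo \cite{BCV}
and Arapostathis--Biswas \cite{AB}. Our starting point is the work of
Arapostathis--Biswas--Roychowdhury \cite{ABR} on the sum of a second order
operator and a rough jump part in $\Rd$. We study operators of the form
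\begin{equation}\label{E-op}
\cI u(x)=\trace\bigl(a(x)\nabla^2u\bigr)+b(x)\cdot\nabla u+c(x)u
+\int_\Rd\bigl(u(y)-u(x)\bigr)K(x,y)\D y\,.
\end{equation}

Two basic questions are whether a principal eigenfunction exists and whether it
is unique. The obstacles singled out in \cite{ABR} are the Harnack inequality
and the control of tails. The second is avoided there by taking kernels with
locally compact support. Uniqueness is obtained in \cite{BR,ABR} from Agmon's
minimal growth at infinity \cite{Ag}, that is, for critical operators. For
subcritical second order operators the classical results concern potentials of
special structure or of Fuchsian size $O(|x|^{-2})$; see Murata \cite{Mu} and
Pinchover \cite{Pi}.

For kernels with tails of order $|x-y|^{-d-\alpha}$ the picture is well
understood when $c=0$. Following Bogdan \cite{Bo},
Bogdan--Kulczycki--Kwa\'snicki \cite{BKK08} prove a boundary Harnack principle
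for the fractional Laplacian that is uniform over all open sets. They deduce that
there is one Martin kernel at infinity, which is harmonic exactly when the mean
exit time is infinite. Kim--Song--Vondra\v{c}ek \cite{KSV} extend this to a class
of Feller processes. Boundary Harnack principles for measurable kernels are due
to Ros-Oton--Serra \cite{RS} and, in uniform form, to Cao--Chen \cite{CC}.
Bogdan--Kumagai--Kwa\'snicki \cite{BKK15} allow Schr\"odinger perturbations.
To reach a Liouville theorem, however, one must work on balls of radius
$R\to\infty$, where the rescaled potential $R^\alpha c$ is typically unbounded.
The answer then depends on the exact growth of the constants, and to our
knowledge it has been open even for the fractional Laplacian with a bounded
potential.

In this article we determine this growth. We treat nondivergence operators as in
\cite{ABR}, but with heavy tails, and for these we put $q=1$. We also treat
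symmetric stable-like operators in arbitrary unbounded open sets, and for these
we put $q=2$. Normalize the principal eigenvalue to be $0$, and suppose that
\[
c(x)\le C\,(2^{-k}\omega_k)^\alpha\quad\text{for }2^{k-1}\le|x|<2^k\,,
\]
with a matching bound on the drift. No lower bound on $c$ at infinity is
imposed. Let
\begin{equation}\label{E-Phi}
\Phi(\omega)\df1+\int_1^\omega s^{d+\alpha-q-2}\D s\,,\qquad\omega\ge1\,.
\end{equation}
In Theorem~\ref{T-exist} we show that if $\sum_k\Phi(\omega_k)^{-1/2}=\infty$,
then a principal eigenfunction exists if and only if the torsion function is
infinite. In Theorem~\ref{T-simple} we show that if
$\sum_k\Phi(\omega_k)^{-1}=\infty$, then it is unique. Criticality plays no role.
Theorem~\ref{T-sharp} shows that each conclusion fails for every regular sequence
$\omega_k\le2^k$ for which the corresponding series converges. Thus both
conclusions hold for all bounded drifts and all potentials bounded above exactly
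when $d+\alpha\le q+1$. For the fractional Laplacian with $d+\alpha>3$, the bound
$c\le C|x|^{-\alpha}(\log|x|)^\gamma$ guarantees uniqueness exactly when
$\gamma\le\alpha/(d+\alpha-3)$.

Both tests come from the comparison estimate in Lemma~\ref{L-key}, which also
gives the Harnack inequality (Theorem~\ref{T-harnack}) and uniqueness for
risk-sensitive Bellman equations (Corollary~\ref{C-HJB}). Its proof uses a
cut-off function adapted to the solution, which varies only on those spheres
near which the solution has little mass. The worst case is a solution
concentrated on a thin tube, and the counterexamples have this form. Standard
facts on the Dirichlet problem are collected in Appendix~\ref{Appen}.

\section{Harnack inequality and existence of a principal eigenfunction}

Fix $\alpha\in(0,2)$ and $\Lambda\ge1$, and put $\beta\df d+\alpha$. Let $\cI$ be
as in \eqref{E-op} and $\cL\df\cI-c$. We work in an open set $\Omega$, with zero
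exterior condition.

\begin{assumption}
The coefficients are Borel measurable, $b$ and $c$ are locally bounded in $\Rd$,
and one of the following holds.
\begin{itemize}
\item[(H1)] $\Omega=\Rd$, $a$ is continuous, $\Lambda^{-1}I\le a\le\Lambda I$, and
$\Lambda^{-1}\le(1+|x-y|)^{\beta}K(x,y)\le\Lambda$. We set $q=1$.
\item[(H2)] $\Omega$ is an unbounded open set, $a=0$, $b=0$, $K(x,y)=K(y,x)$, and
$\Lambda^{-1}\le|x-y|^{\beta}K(x,y)\le\Lambda$. We set $q=2$.
\end{itemize}
\end{assumption}

In this section $C$ denotes constants depending only on $d,\alpha,\Lambda$. We
write $B_R=B_R(0)$ and
\[
T_R(u;x)\df\int_\Rd\frac{|u(y)|}{(R+|x-y|)^{\beta}}\D y\,,\qquad
T_R(u)\df T_R(u;0)\,.
\]
Under (H1), a function $u$ is \emph{admissible} if it is continuous and
$T_1(u)<\infty$. An inequality $\cI u\ge f$ in an open set $D$ means that
$u\in W^{2,d}_{\rm loc}(D)$ and that it holds a.e.\ in $D$.

Under (H2), let $\cH$ be the closure of $C_c^\infty(\Omega)$ in
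$H^{\alpha/2}(\Rd)$. Then $u$ is \emph{admissible} if $T_1(u)<\infty$ and
$\eta u\in\cH$ for every Lipschitz $\eta$ with compact support. Put
\[
\cE(u,\phi)\df\frac12\iint\bigl(u(x)-u(y)\bigr)\bigl(\phi(x)-\phi(y)\bigr)K(x,y)
\D x\D y\,,\qquad Q(u,\phi)\df\cE(u,\phi)-\int cu\phi\,.
\]
Here $\cI u\ge f$ in $D$ means that $Q(u,\phi)\le-\int f\phi$ for all compactly
supported $0\le\phi\in\cH$ that vanish outside $D$. Pointwise statements and
infima are understood a.e. For Lipschitz $\eta$ with compact support we have the
algebraic identity
\begin{equation}\label{E-IMS}
\cE(u,u\eta^2)=\cE(u\eta,u\eta)-\Gamma(u,\eta)\,,\qquad
\Gamma(u,\eta)\df\frac12\iint u(x)u(y)\bigl(\eta(x)-\eta(y)\bigr)^2K\D x\D y\,.
\end{equation}

All solutions, subsolutions and supersolutions below are admissible. We call $u$
\emph{positive in $D$} if $u\ge0$ in $\Rd$ and $u>0$ in $\Omega\cap D$. When no
set is mentioned, $D=\Rd$. Let $\lambda(\cI,B_n)$ be the Dirichlet principal
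eigenvalue in $\Omega\cap B_n$ (see Appendix~\ref{Appen}), and
\[
\lambda_1(\cI)\df\lim_{n\to\infty}\lambda(\cI,B_n)\,.
\]
By Lemma~\ref{LA1}\,(a) and Theorem~\ref{T-exist}\,(a) this is also the supremum of
the $\lambda$ for which $\cI+\lambda$ has a positive supersolution, which is the
definition used in \cite{BR,ABR}. A \emph{principal eigenfunction} is a positive
solution of $\cI u+\lambda_1(\cI)u=0$. We call $\lambda_1(\cI)$ \emph{simple} if
any two principal eigenfunctions are proportional. We address two questions.
\begin{itemize}
\item[\textbf{Q1.}] When does a principal eigenfunction exist?
\item[\textbf{Q2.}] When is $\lambda_1(\cI)$ simple?
\end{itemize}
We state the results for the equation $\cI u=0$. To answer Q1 and Q2 they are to
be applied to $\cI+\lambda_1(\cI)$.

\begin{definition}\label{D-control}
We say that $\cI$ is \emph{controlled at scale $\rho>0$ in $D$} if
$c\le\Lambda\rho^{-\alpha}$ in $D$. Under (H1) we require in addition that
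$\rho\ge1$ and
\begin{equation}\label{E-drift}
\Bigl|b(x)+\int_{B_s(x)}(y-x)K(x,y)\D y\Bigr|\le\Lambda s^{1-\alpha}
\qquad\forall\,x\in D\,,\ 1\le s\le\rho\,.
\end{equation}
Given numbers $\omega_k\ge1$, we say that $\cI$ is \emph{of type $(\omega_k)$} if,
for some $\Lambda$ and all large $k$, it is controlled at scale $2^k/\omega_k$ in
$B_{2^k}\setminus B_{2^{k-1}}$.
\end{definition}

\begin{remark}\label{R-type}
Control at one scale implies control at all smaller scales (down to $1$ under
(H1)). If $b$ and $c^+$ are bounded, then $\cI$ is of type $(2^k)$. Condition
\eqref{E-drift} is the usual scale invariant bound on the total drift, cf.\
\cite[Section~5]{RS}. For large $\Lambda$ it holds at all scales if $\alpha<1$ and
$b$ is bounded, or if $b=0$ and $K(x,x+z)$ is even in $z$.
\end{remark}

Recall $\Phi$ from \eqref{E-Phi}. It is bounded if $\beta<q+1$, equals
$1+\log\omega$ if $\beta=q+1$, and is comparable to $\omega^{\beta-q-1}$ if
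$\beta>q+1$.

\begin{theorem}\label{T-harnack}
Let $R\ge100$ and $\omega\ge1$, and let $\cI$ be controlled at scale $R/\omega$ in
$B_R\setminus B_{R/2}$. If $u$ and $v$ are positive solutions of $\cI u=\cI v=0$ in
$B_R$, then
\[
\frac{v}{T_R(v)}\le C\,\Phi(\omega)\,\frac{u}{T_R(u)}\quad\text{in }B_{R/2}\,.
\]
\end{theorem}

We need three lemmas. The first concerns the scale at which $\cI$ is controlled.
Its proof adapts arguments of Caffarelli--Silvestre \cite{CS} and
Ros-Oton--Serra \cite{RS}.

\begin{lemma}\label{L-local}
Let $f\ge0$ be a constant.
\begin{itemize}
\item[(a)] If $\cI z\ge0$ and $\cI$ is controlled at scale $\rho$ in
$B_{2\rho}(x)$, then $z\le C\rho^\alpha T_\rho(z^+;x)$ in $B_{\rho/2}(x)$.
\item[(b)] Assume \textup{(H1)}. If $\cI z\ge f$ and $\cI$ is controlled at scale
$\rho$ in $B_{3\rho}(x)$, and $z(x)>0$, then
$f+T_\rho(z^-;x)\le C\,T_\rho(z^+;x)$.
\end{itemize}
\end{lemma}

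\begin{proof}
Under (H2), part (a) is Lemma~\ref{LA2}. Assume (H1). If an admissible $\psi$ is
of class $W^{2,d}$ near $x_0$ and has a local maximum at $x_0$, then
\begin{equation}\label{E-touch}
\essliminf_{x\to x_0}\cL\psi(x)\le\int_\Rd
\frac{\Lambda(\psi(y)-\psi(x_0))^+-\Lambda^{-1}(\psi(y)-\psi(x_0))^-}
{(1+|x_0-y|)^\beta}\D y\,.
\end{equation}
Indeed, the right-hand side is continuous in $x_0$, and by the strong maximum
principle \cite[Theorem~9.6]{GT} the local part of $\cL\psi$ has no positive lower
bound near $x_0$.

Suppose that $\cI z\ge f$ and $\cI$ is controlled at scale $s\ge1$ in $B_s(\bar x)$,
and that $z(\bar x)>0$. Put $S=\sup_{B_s(\bar x)}z$. Fix a smooth
$\zeta\colon\Rd\to[0,1]$ with $\zeta(0)=0$ and $\zeta=1$ outside $B_{1/2}$, and let
$\phi=S\zeta((\cdot-\bar x)/s)$. Taylor's formula and \eqref{E-drift} give
$|\cL\phi|\le CSs^{-\alpha}$ in $B_s(\bar x)$. The function $\psi=z-\phi$ attains
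its maximum over $B_s(\bar x)$ at some $x_0\in B_{s/2}(\bar x)$, and
$\psi(x_0)\ge z(\bar x)$. Near $x_0$ we have $0<z\le S$, hence
$\cL\psi\ge f-CSs^{-\alpha}$. So \eqref{E-touch} yields
\begin{equation}\label{E-step}
f+\int_\Rd\frac{(z(\bar x)-z(y))^+}{(1+|x_0-y|)^\beta}\D y
\le C\bigl(s^{-\alpha}S+T_s(z^+;\bar x)\bigr)\,.
\end{equation}

(a) Let $\bar x$ maximize $z(y)(\rho-|y-x|)^\beta$ over $\bar B_\rho(x)$. We may
assume that the maximum is positive. With $s=(\rho-|\bar x-x|)/2$ we have
$S\le2^\beta z(\bar x)$. Let $\theta\in(0,1/2)$. If $\theta s\ge1$, restrict the
integral in \eqref{E-step} to $B_{\theta s}(x_0)$ to get
\[
(\theta s)^{-\alpha}z(\bar x)\le Cs^{-\alpha}z(\bar x)
+C\theta^{-\beta}T_s(z^+;\bar x)\,.
\]
Fixing $\theta$ small, we obtain $z(\bar x)\le Cs^\alpha T_s(z^+;\bar x)$. If
$\theta s<1$, we use that
$\trace(a\nabla^2z)+b\cdot\nabla z+\Lambda z\ge-CT_1(z^+;\bar x)$ and $|b|\le C$ in
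$B_1(\bar x)\cap\{z>0\}$. The local maximum principle \cite[Theorem~9.20]{GT} with
exponent $1$, applied to smooth convex approximations of $z^+$, gives
$z(\bar x)\le CT_1(z^+;\bar x)$. Since $s^\beta T_s$ increases with $s$, in both
cases $s^\beta z(\bar x)\le C\rho^{\alpha+\beta}T_\rho(z^+;x)$. This proves (a).

(b) Apply \eqref{E-step} with $\bar x=x$ and $s=\rho$. Bound $S$ by (a), and use
$(z(x)-z(y))^+\ge z^-(y)$.
\end{proof}

The next lemma constructs the cut-off function. It is the origin of $\Phi$.

\begin{lemma}\label{L-cut}
Let $0\le g\in L^1(\Rd)$, let $J\subset(0,\infty)$ be a closed interval of length
$\delta$, and let $0<\rho\le\delta$. Put
$M=\delta^{-\beta}\Phi(\delta/\rho)\int g$. There is a closed set $G\subset J$ with
$|G|\ge\delta/2$ such that $\xi(x)\df\bigl|G\cap[0,|x|]\bigr|/|G|$ satisfies
\begin{align}
\int_\Rd\frac{|\xi(y)-\xi(x)|^q}{(\rho+|x-y|)^\beta}\,g(y)\D y&\le CM
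&&\forall\,x\in\Rd\,,\label{E-cut1}\\
T_\rho(g;x)&\le C(\delta/\rho)^qM&&\text{if }\dist(|x|,G)\le\rho\,.\label{E-cut2}
\end{align}
\end{lemma}

\begin{proof}
The function $k(s)=\delta^{q-\beta}\bigl(\delta/(\rho+|s|)\bigr)^{(\beta-q)^+}$
satisfies
\begin{equation}\label{E-k}
\frac{\min\{\rho+|s|,\delta\}^q}{(\rho+|s|)^{\beta}}\le k(s)\,,\qquad
\int_{-\delta}^\delta k\le C\delta^{q+1-\beta}\Phi(\delta/\rho)\,.
\end{equation}
Hence the continuous function $N(t)=\int k(|y|-t)g(y)\D y$ has average at most
$C\delta^qM$ on $J$. Let $G$ be the subset of $J$ where $N$ is at most twice its
average. Then $|G|\ge\delta/2$.

Fix $x$. Let $t_+$ and $t_-$ be the points of $G\cap[|x|,\infty)$ and
$G\cap[0,|x|]$ nearest to $|x|$, when these exist. If $\xi(y)>\xi(x)$, then
$|y|>t_+\ge|x|$. Consequently $|x-y|\ge|y|-t_+$ and
$\xi(y)-\xi(x)\le2\delta^{-1}\min\{|y|-t_+,\delta\}$. By \eqref{E-k}, such $y$
contribute at most $(2/\delta)^qN(t_+)\le CM$ to \eqref{E-cut1}. The points with
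$\xi(y)<\xi(x)$ are treated with $t_-$. Finally, if $t\in G$ and
$\bigl||x|-t\bigr|\le\rho$, then $\rho^qT_\rho(g;x)\le2^\beta N(t)$ by
\eqref{E-k}. This gives \eqref{E-cut2}.
\end{proof}

We come to the main estimate. It says that a supersolution which is almost
positive is positive, in the spirit of De Silva--Savin \cite{DS}. For the sharp
tests it is essential that $\Phi$ enters linearly and does not multiply the tail
term.

\begin{lemma}\label{L-key}
There is $\varepsilon_0=\varepsilon_0(d,\alpha,\Lambda)>0$ with the following
property. Let $R$, $\omega$ and $\cI$ be as in Theorem~\ref{T-harnack}, and let
$f,m\ge0$ and $\ell>0$ be constants. Let $u,v$ be positive in $B_R$, with
\[
\cI u\le-f\,,\qquad\cI v\ge0\,,\qquad u\ge mv\qquad\text{in }B_R\,.
\]
If $z\df(m+\ell)v-u$ satisfies
\begin{equation}\label{E-key}
E\df\ell\,\Phi(\omega)R^{-\beta}\int_{B_R}v+T_R(z^+)
\le\varepsilon_0\bigl(f+T_R(z^-)\bigr)\,,
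\end{equation}
then $u\ge(m+\ell)v$ in $B_{R/2}$.
\end{lemma}

\begin{proof}
Note that $E>0$, and that $\cI z\ge f$ and $z\le\ell v$ in $B_R$.

First assume (H1). Let $\rho=\max\{1,R/(100\omega)\}$, so that
$\rho\le\min\{R/100,R/\omega\}$. Take $\xi$ from Lemma~\ref{L-cut} with
$g=v\mathbf 1_{B_R}$ and $J=[5R/8,3R/4]$. Suppose that $z>0$ somewhere in
$B_{R/2}$. Then $z/v-\ell\xi$ has a positive maximum over $B_R$, attained at some
$x\in B_{3R/4}$. The function $\hat z=\frac{u(x)}{v(x)}v-u$ satisfies
$\hat z(x)=0$ and $\hat z\le z$ in $\Rd$, and
\[
\cI\hat z\ge f\,,\qquad \hat z\le\ell\bigl(\xi-\xi(x)\bigr)v\qquad\text{in }B_R\,.
\]
If $|x|\ge9R/16$, then $B_{3\rho}(x)\subset B_R\setminus B_{R/2}$. We apply
Lemma~\ref{L-local}\,(b) to $\hat z+\epsilon v$, let $\epsilon\downarrow0$, and use
\eqref{E-cut1}. This gives
\[
f+T_R(z^-)\le f+T_\rho(\hat z^-;x)\le C\,T_\rho(\hat z^+;x)\le CE\,.
\]
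If $|x|<9R/16$, then $\hat z\le0$ in $B_{5R/8}$, and $c\hat z$ tends to $0$ at $x$.
So \eqref{E-touch} gives $f+\Lambda^{-1}T_R(z^-)\le CT_R(z^+)\le CE$. Either case
contradicts \eqref{E-key} when $\varepsilon_0$ is small.

Now assume (H2). By scaling and homogeneity we may take $R=1$ and
$f+T_1(z^-)=1$. Let $\eta$ be Lipschitz with compact support in $B_1$. Testing
with $z^+\eta^2$ and using \eqref{E-IMS}, we get
\[
Q(z^+\eta,z^+\eta)+\iint(z^+\eta^2)(x)\,z^-(y)K(x,y)\D x\D y+f\int z^+\eta^2
\le\Gamma(z^+,\eta)\,.
\]
The first term is nonnegative by Lemma~\ref{LA1}\,(a), since $u$ is a positive
supersolution. The second is the ``good term'' of Caffarelli--Chan--Vasseur
\cite{CCV}. As $K(x,y)\ge\Lambda^{-1}(1+|y|)^{-\beta}$ for $x\in B_1$, we obtain
\begin{equation}\label{E-quad}
\int z^+\eta^2\le\Lambda\,\Gamma(z^+,\eta)\,.
\end{equation}
The left-hand side is linear in $z^+$ and the right-hand side is quadratic. We
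exploit this by iteration. For $k\ge0$ put $r_k=\frac34+2^{-k-2}$ and
\[
U_k=\int_{B_{r_k}}z^+\,,\qquad\Theta_k=T_1(z^+)+\sum_{j<k}2^{j\beta}U_j\,.
\]
Fix $k$. Let $\delta=2^{-k-5}$, so that $r_k=r_{k+1}+4\delta$, and let
$\rho=\delta/\omega$. Apply Lemma~\ref{L-cut} with $g=z^+\mathbf 1_{B_{r_k}}$ and
$J=[r_{k+1},r_{k+1}+\delta]$. Thus $M=\delta^{-\beta}\Phi(\omega)U_k$. Set
$\eta=1-\xi$ and $B'=B_{r_{k+1}+2\delta}$. For $j<k$, the distance from $B'$ to
$B_{r_{j+1}}^c$ is at least $2^{-j-5}$. Therefore
\begin{equation}\label{E-tail}
\int_{B_{r_k}^c}\frac{z^+(y)}{|x-y|^{\beta}}\D y\le C\Theta_k
\qquad\forall\,x\in B'\,.
\end{equation}

We split $\Gamma(z^+,\eta)$ into two parts. If $\eta(x)\ne\eta(y)$, one of the
two points lies in $B'$. So by \eqref{E-cut1} and \eqref{E-tail}, the pairs with
$|x-y|\ge\rho$ contribute at most $CU_k(M+\Theta_k)$. If $|x-y|<\rho$ and
$\eta(x)\ne\eta(y)$, both points lie in
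$G'=\{x:\dist(|x|,G)<\rho\}\subset B'$. Since $|\nabla\eta|\le2/\delta$, these
pairs contribute at most $C\delta^{-2}\rho^{2-\alpha}\int_{G'}(z^+)^2$. For
$x\in G'$ we have $B_{2\rho}(x)\subset B_1\setminus B_{1/2}$. Hence
Lemma~\ref{L-local}\,(a), \eqref{E-cut2} and \eqref{E-tail} show that
\[
z^+\le C\rho^\alpha\bigl((\delta/\rho)^2M+\Theta_k\bigr)\quad\text{in }G'\,.
\]
So this contribution is also at most $CU_k(M+\Theta_k)$. By \eqref{E-quad},
\[
U_{k+1}\le C_1U_k\bigl(2^{k\beta}\Phi(\omega)U_k+\Theta_k\bigr)
\]
with $C_1=C_1(d,\alpha,\Lambda)$. By \eqref{E-key} we have
$\Phi(\omega)U_0+T_1(z^+)\le\varepsilon_0$. If $U_j\le2^{-j(\beta+1)}U_0$ for all
$j\le k$, the last bracket is therefore at most $3\varepsilon_0$. Choose
$\varepsilon_0$ with $3C_1\varepsilon_0\le2^{-\beta-1}$. By induction
$U_k\le2^{-k(\beta+1)}U_0$ for all $k$, and so $z\le0$ in $B_{3/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-harnack}]
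Normalize $T_R(u)=T_R(v)=1$, and take $f=m=0$ in Lemma~\ref{L-key}. Then
$R^{-\beta}\int_{B_R}v\le2^\beta$, $T_R(z^+)\le\ell$ and $T_R(z^-)\ge1-\ell$. Hence
\eqref{E-key} holds with $\ell=1/(C\Phi(\omega))$.
\end{proof}

We turn to Q1. Suppose $\lambda_1(\cI)\ge0$. For locally bounded $f$, let $G_nf$
be the solution of $\cI u=-f$ in $B_n$ that vanishes outside $B_n$
(Lemma~\ref{LA1}). The \emph{torsion function} of $\cI$ is the increasing limit
$\tau\df\lim_nG_n1$. When $c=0$ it is the mean exit time from $\Omega$.

\begin{theorem}\label{T-exist}
Suppose that $\lambda_1(\cI)\ge0$.
\begin{itemize}
\item[(a)] Either $\tau$ is admissible and $\cI\tau=-1$, or $\tau=\infty$ in
$\Omega$. In the second case $\cI u=0$ has a positive solution.
\item[(b)] If $\cI$ is of type $(\omega_k)$ and
\begin{equation}\label{E-testE}
\sum_k\Phi(\omega_k)^{-1/2}=\infty\,,
\end{equation}
then $\cI u=0$ has a positive solution if and only if $\tau=\infty$ in $\Omega$.
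\end{itemize}
\end{theorem}

\begin{proof}
(a) If $T_1(G_n1)$ is bounded, the first alternative follows from Lemma~\ref{LA3}
and monotone convergence. Otherwise apply Lemma~\ref{LA3} to
$u_n=G_n1/T_1(G_n1)$. We obtain a limit $u\ge0$ with
$-\Lambda\vartheta\le\cI u\le-\vartheta/\Lambda$, where $\vartheta=1-T_1(u)$. If
$\vartheta>0$, comparison gives $G_n1\le\Lambda u/\vartheta$ for all $n$, which is a
contradiction. Hence $T_1(u)=1$ and $\cI u=0$. By Lemma~\ref{LA1}\,(a), $u$ is
positive. This also shows that $\tau=\infty$ in $\Omega$.

(b) Suppose that $h$ is a positive solution and that $\tau$ is admissible. For
large $k$ let
\[
m_k=\inf_{\Omega\cap B_{2^k}}\frac\tau h\,,\qquad
t_k=2^{-k\beta}\int_{B_{2^k}}h\,,\qquad
\ell_k=\min\Bigl\{1,\frac{\varepsilon_0}{2\Phi(\omega_k)t_k}\Bigr\}\,.
\]
The sequence $m_k$ is nonnegative and nonincreasing, and
$\sum_kt_k\le CT_1(h)<\infty$. Apply Lemma~\ref{L-key} with $R=2^k$, $u=\tau$,
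$v=h$, $f=1$, $m=m_k$ and $\ell=\ell_k$. Since $T_R(z^+)\le(m_k+1)T_R(h)\to0$,
condition \eqref{E-key} holds for large $k$. Thus $m_{k-1}\ge m_k+\ell_k$, and
$\sum_k\ell_k<\infty$. It follows that $\sum_k(\Phi(\omega_k)t_k)^{-1}<\infty$. By
the Cauchy--Schwarz inequality this contradicts \eqref{E-testE}.
\end{proof}

\begin{example}
Let $\Omega=\Rd$, $r=(1+|x|^2)^{1/2}$ and
$\cI=-(-\Delta)^{\alpha/2}-r^{-\gamma}$ with $0<\gamma<\alpha$. Then
$\lambda_1(\cI)=0$, and $\cI(r^\gamma+N)\le Cr^{\gamma-\alpha}-1-Nr^{-\gamma}
\le-\frac12$ for large $N$. So $\cI+\lambda$ has a finite torsion function for every
$\lambda\le0$, and $\cI$ has no positive eigenfunction at all. This should be
compared with \cite[Theorem~2.3]{ABR}, where every $\lambda\le\lambda_1(\cI)$ has
one.
\end{example}

\section{Simplicity of the principal eigenvalue and optimality of the tests}

Our answer to Q2 is the following Liouville theorem.

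\begin{theorem}\label{T-simple}
Suppose that $\cI$ is of type $(\omega_k)$ and
\begin{equation}\label{E-testS}
\sum_k\Phi(\omega_k)^{-1}=\infty\,.
\end{equation}
Then any two positive solutions of $\cI u=0$ are proportional.
\end{theorem}

\begin{proof}
Let $u,v$ be positive solutions that are not proportional. After multiplying $u$
by a constant, both $m_\infty=\inf_\Omega u/v$ and $m'_\infty=\inf_\Omega v/u$ are
less than $1$. Let $m_k\downarrow m_\infty$ and $m_k'\downarrow m'_\infty$ be the
corresponding infima over $\Omega\cap B_{2^k}$. Put $R=2^k$ and
$\ell=\epsilon/\Phi(\omega_k)$.

If $T_R(u)\ge T_R(v)$, then $z=(m_k+\ell)v-u$ satisfies
\[
T_R(z^+)\le(m_k-m_\infty+\epsilon)T_R(v)\,,\qquad
T_R(z^-)\ge(1-m_k-\epsilon)T_R(v)\,.
\]
The first term in \eqref{E-key} is at most $2^\beta\epsilon T_R(v)$. So for a fixed
small $\epsilon$ and all large $k$, Lemma~\ref{L-key} gives $m_{k-1}\ge m_k+\ell$.
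If $T_R(u)<T_R(v)$, we exchange $u$ and $v$. In either case
\[
(m_{k-1}-m_k)+(m'_{k-1}-m'_k)\ge\epsilon/\Phi(\omega_k)\,.
\]
Summing over $k$ contradicts \eqref{E-testS}.
\end{proof}

The same proof applies to the Bellman equation of ergodic risk-sensitive control.
Uniqueness for such equations is usually derived from stability or criticality
assumptions, see \cite{ABS,AB}.

\begin{corollary}\label{C-HJB}
Let $\cI_\zeta$ be operators whose coefficients depend continuously on $\zeta$ in a
compact metric space. Suppose that they satisfy \textup{(H1)} and are of type
$(\omega_k)$, uniformly in $\zeta$, and that \eqref{E-testS} holds. Then any two
positive solutions of $\min_\zeta\cI_\zeta u=0$ in $\Rd$ are proportional.
\end{corollary}

\begin{proof}
Given solutions $u$ and $v$, a measurable minimizing selector for $u$ defines a
linear operator $\cI$ with $\cI u=0$ and $\cI v\ge0$. Lemma~\ref{L-key} applies to
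it, because its proof does not use the continuity of $a$. The same holds with $u$
and $v$ exchanged, and we argue as above.
\end{proof}

Next we show that neither test can be weakened. Let $\cL_0$ be the model operator
given by
\[
\cL_0u=\Delta u+\int_\Rd\frac{u(y)-u(x)}{(1+|x-y|)^{\beta}}\D y
\quad\text{if }q=1\,,\qquad
\cL_0=-(-\Delta)^{\alpha/2}\quad\text{if }q=2\,,
\]
and let $K_0$ be its kernel.

\begin{theorem}\label{T-sharp}
Let $q\in\{1,2\}$ and $\Omega=\Rd$. Let $\omega_0=1$ and
$\omega_k\le\omega_{k+1}\le2\omega_k$ for $k\ge0$.
\begin{itemize}
\item[(i)] If \eqref{E-testS} fails, there is an operator $\cI$ of type
$(\omega_k)$, with $\lambda_1(\cI)=0$, that has two linearly independent principal
eigenfunctions. Both of them, and also $c$, tend to $0$ at infinity, and
$|c|\le C(2^{-k}\omega_k)^\alpha$ in $B_{2^k}\setminus B_{2^{k-1}}$.
\item[(ii)] If \eqref{E-testE} fails, there is an operator $\cI$ of type
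$(\omega_k)$, with $\lambda_1(\cI)=0$, that has both a principal eigenfunction and a
finite torsion function.
\end{itemize}
For $q=1$ the operator satisfies \textup{(H1)} with $a=I$ and $b=0$. For $q=2$ it is
$-(-\Delta)^{\alpha/2}+c$ with $c$ smooth.
\end{theorem}

\begin{proof}
Here $\lesssim$ and $\asymp$ hide constants that may depend on the data, but not on
$x$ or $n$. Since $\omega_k\le2^k$, either series can converge only if
$\kappa\df\beta-q-1>0$. Then $\Phi(\omega)\asymp\omega^\kappa$. If $q=2$, it follows
that $d\ge2>\alpha$. Fix $\epsilon\in(0,1)$ and put $\gamma=\alpha+d\epsilon$. If
$q=2$, take $\epsilon$ so small that $2\gamma<\beta$. We replace $\omega_k$ by
$\min\{\omega_k,2^{\epsilon k}\}$. This preserves the hypotheses and strengthens the
conclusions.

Interpolating $\log\omega_k$ and mollifying, we find a smooth function $\omega$ on
$[1,\infty)$ with
\[
\omega(1)=1\,,\qquad\omega(2^k)\asymp\omega_k\,,\qquad
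0\le r\omega'\le\omega\,,\qquad r^2|\omega''|\lesssim\omega\,.
\]
Put $\rho(r)=r/\omega(r)$. Both $\omega$ and $\rho$ are nondecreasing and tend to
$\infty$. For $x=(x_1,x')\in\RR\times\RR^{d-1}$ let $r=(1+|x|^2)^{1/2}$, regard
functions of $r$ as functions of $x$, and put $\delta=(\rho^2+|x'|^2)^{1/2}$.
Note that $(r^2-x_1^2)^{1/2}\le\delta\le\sqrt2\,r$. We choose
\[
t=w=r^{-\gamma}\,,\ \ \nu=\alpha\quad\text{in case (i)},\qquad\quad
t=\omega^{-\kappa/2}\,,\ \ w=1\,,\ \ \nu=\beta\quad\text{in case (ii)},
\]
and define
\[
P=t\,(r/\delta)^{\beta-1}\,,\qquad h=P\rho^\nu\delta^{\alpha-\nu}\,,\qquad
W=w\rho^\nu\delta^{\alpha-\nu}=\frac{wh}P\,,\qquad p=\frac{w}{t\,\omega^\kappa}\,.
\]
The function $h$ is concentrated on a tube of width $\rho$ around the $x_1$-axis.
Write $\bar g(r)=\int_r^\infty g(s)s^{-1}\D s$. We have $p=\omega^{-\kappa}$ in
case (i) and $p=\omega^{-\kappa/2}$ in case (ii). So $\bar p$ and $\bar t$ are finite
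by hypothesis.

We will choose $\cL$, and then set $c=-\cL h/h$, so that $\cI h=0$. The main task,
carried out in Steps 2 and 3, is to find an admissible $\psi\ge0$ with
\begin{equation}\label{E-goal}
\cI\psi\le-w\quad\text{in }\Rd\,.
\end{equation}

\smallskip\noindent\textbf{Step 1.} \emph{Estimates for $h$ and $W$.}
On $B_{\delta/4}(x)$ the functions $r,\rho,\delta$ are comparable to their values at
$x$. For $F\in\{h,W\}$ we have $|\nabla^jF|\lesssim\delta^{-j}F$, $j=1,2$. Hence
\begin{equation}\label{E-LF}
\cL_0F=J_F+O(\delta^{-\alpha}F)\,,\qquad
J_F(x)\df\int_{|y-x|>\delta/4}F(y)K_0(x,y)\D y\,.
\end{equation}
We have $h=t\,r^{\beta-1}\rho^\nu\delta^{1-d-\nu}$, and for fixed $\rho$ the integral
of $\rho^\nu\delta^{1-d-\nu}$ over $x'$ is a constant. Also, $r^{\beta'}t$ is
nondecreasing for some $\beta'<\beta$. Integrating over slices, and then summing over
dyadic values of $s$, we obtain
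\begin{equation}\label{E-mass}
\int_{B_s(x)}h\lesssim s\,(r+s)^{\beta-1}\,t(r+s)\,,\qquad J_h\lesssim P+\bar t\,.
\end{equation}
For $\delta\le s\le3r$ let
\[
Y_s(x)=\bigl\{y: r+s\le\pm y_1\le r+2s,\ |y'|\le\rho\bigr\}\,,
\]
where $\pm$ is the sign of $x_1$ (say $+$ if $x_1=0$) and $r,\rho,\delta$ are
evaluated at $x$. On this set $s\le|x-y|\lesssim s$ and
$h(y)\asymp t\,r^{\beta-1}\rho^{1-d}$. Therefore
\begin{equation}\label{E-Y}
\int_{Y_s(x)}h(y)K_0(x,y)\D y\gtrsim t\,(r/s)^{\beta-1}\,,
\qquad\text{and in particular }J_h\gtrsim P\,.
\end{equation}

In case (ii), $W$ has the same form as $h$, with $t$ replaced by $\omega^{1-\beta}$
and $\nu$ by $1$. So $J_W\lesssim(\rho/\delta)^{\beta-1}+\overline{\omega^{1-\beta}}$.
In case (i), $W=r^{-d\epsilon}\omega^{-\alpha}$ is nonincreasing. So
$J_W\lesssim\delta^{-\alpha}W+r^{-\beta}\int_{B_r}W$, and the last term is $o(w)$ as
$r\to\infty$. In both cases, then, $|\cL_0W|/w$ is bounded and tends to $0$ as
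$\delta/\rho\to\infty$. Moreover $\delta^{-\alpha}h=(\rho/\delta)^\nu P$. By
\eqref{E-LF} and \eqref{E-Y} there are constants $c_1,C_2>0$ and $A_0\ge1$ such that
\begin{equation}\label{E-W}
\cL_0W-\frac Wh\,\cL_0h\le-c_1w+C_2\,w\mathbf 1_\cT\,,\qquad
\cT\df\{|x'|\le A_0\rho\}\,.
\end{equation}

\smallskip\noindent\textbf{Step 2.} \emph{Proof of \eqref{E-goal} for $q=1$.}
Here $\kappa=\beta-2$. Put $\psi=\bar ph+W$ and $\sigma=\psi/h=\bar p+w/P$. We claim
that
\begin{equation}\label{E-comm}
\cL_0\psi-\sigma\cL_0h\le C_3w
\end{equation}
for some constant $C_3$. By \eqref{E-W} it suffices to bound
$\cL_0[(\bar p-\bar p(x))h](x)$ from above. We have
$|\nabla^j\bar p|\lesssim p\,r^{-j}$ for $j=1,2$. Use Taylor's formula in
$B_{\delta/4}(x)$, and \eqref{E-mass} together with $\beta>2$ outside it. This shows
that the Laplacian and the points with $|y-x|<r/2$ contribute at most a constant times
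$p\,\delta P/r=w(\rho/\delta)^{\beta-2}\le w$. Among the remaining points only those
with $|y|<|x|$ contribute positively. By Fubini's theorem and \eqref{E-mass}, they give
at most a constant times
\[
r^{-\beta}\int_1^rp(s)\Bigl(\int_{B_s}h\Bigr)\frac{\mathrm{d}s}s
\lesssim r^{-\beta}\int_1^rs^{\beta}w(s)\frac{\mathrm{d}s}s\lesssim w\,.
\]
This proves \eqref{E-comm}.

We now add jumps that point outward along the tube. Let $A\ge1$. If $\omega(r)\ge A$,
put $Y(x)=Y_{\delta+A\rho}(x)$. For $y\in Y(x)$ we have, with constants independent of
$A$,
\[
\bar p(x)-\bar p(y)\gtrsim A\,\frac p\omega(x)\,,\qquad
\frac wP(y)\lesssim\frac p\omega(x)\,.
\]
Fix $A$ so large that $\sigma(x)-\sigma(y)\ge(w/P)(x)$ for these $y$. Then
\eqref{E-Y} gives, for some $c_2>0$,
\begin{equation}\label{E-gain}
\int_{Y(x)}\bigl(\sigma(y)-\sigma(x)\bigr)h(y)K_0(x,y)\D y\le-c_2w(x)\,.
\end{equation}
On the bounded set $\{\omega<A\}$ we take $Y(x)=B_1(\pm Le_1)$, again with the sign of
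$x_1$. As $\sigma\to0$ on these balls when $L\to\infty$, \eqref{E-gain} holds there too
if $L$ is large and $c_2$ is decreased. In all cases $|y-x|\ge\delta$ on $Y(x)$.

Let $\cL$ be obtained from $\cL_0$ by replacing $K_0$ with
$K=(1+N\mathbf 1_{Y(x)}(y))K_0$, where $N=(C_3+1)/c_2$. Since
$\cI\psi=\cL\psi-\sigma\cL h$, we obtain \eqref{E-goal} from \eqref{E-comm} and
\eqref{E-gain}.

\smallskip\noindent\textbf{Step 3.} \emph{Proof of \eqref{E-goal} for $q=2$.}
Here $\kappa=\beta-3$, and we take $\cL=\cL_0$. Since $\cI h=0$, the ground state
representation (see \cite{FLS}, or \eqref{E-IMS}) gives
\[
Q(h\sigma,h\tilde\sigma)=\cD(\sigma,\tilde\sigma)\df\frac12\iint
\bigl(\sigma(x)-\sigma(y)\bigr)\bigl(\tilde\sigma(x)-\tilde\sigma(y)\bigr)
h(x)h(y)K_0\D x\D y
\]
for compactly supported $\sigma,\tilde\sigma\in H^{\alpha/2}(\Rd)$. We first prove the
Hardy inequality
\begin{equation}\label{E-Hardy}
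\int\sigma^2\D\mu\lesssim\cD(\sigma,\sigma)\,,\qquad
\mathrm{d}\mu\df\mathbf 1_\cT\,h\,t\,\omega^\kappa\D x\,.
\end{equation}
By symmetry it suffices to consider $x_1\ge0$. Let $s_0=1$, $s_{j+1}=s_j+\rho(s_j)$ and
$\cT_j=\cT\cap\{s_j\le1+x_1<s_{j+1}\}$. This cell has diameter comparable to
$\rho(s_j)$, and on it $r\asymp s_j$ and $h$ is comparable to a constant. Its mass
$\int_{\cT_j}h$ is comparable to $t(s_j)s_j^{\beta-1}\rho(s_j)$. Let $\sigma_j$ be the
square root of the average of $\sigma^2$ over $\cT_j$. By the triangle inequality,
$(\sigma_{j+1}-\sigma_j)^2$ is at most the average of $(\sigma(x)-\sigma(y))^2$ over
$\cT_j\times\cT_{j+1}$. Let $\phi$ be piecewise linear with $\phi(s_j)=\sigma_j$, and put
$\Psi(s)=s^\beta t(s)^2\omega(s)^\kappa$. Summing over $j$, we get
\[
\int_1^\infty s\Psi|\phi'|^2\D s\lesssim\cD(\sigma,\sigma)\,,\qquad
\int_{\{x_1\ge0\}}\sigma^2\D\mu\lesssim\int_1^\infty\Psi\phi^2\,\frac{\mathrm{d}s}s\,.
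\]
In both cases $s\Psi'\ge(\beta-2\gamma)\Psi$. Therefore
\[
(\beta-2\gamma)\int_1^\infty\Psi\phi^2\,\frac{\mathrm{d}s}s
\le\int_1^\infty\Psi'\phi^2\D s\le2\int_1^\infty\Psi|\phi\phi'|\D s\,,
\]
and the Cauchy--Schwarz inequality gives \eqref{E-Hardy}.

Now let $\sigma=h^{-1}G_n\mathbf 1_{B_1}\ge0$. Then
$\cD(\sigma,\sigma)=\int_{B_1}h\sigma$ and $B_1\subset\cT$, so \eqref{E-Hardy} gives
$\int\sigma^2\D\mu\lesssim1$. Also, for every $\ell>0$,
\begin{equation}\label{E-level}
\int(\sigma\wedge\ell)^2\D\mu\lesssim\cD(\sigma,\sigma\wedge\ell)
=\int_{B_1}h\,(\sigma\wedge\ell)\lesssim\ell\,.
\end{equation}
Fix $N$ with $\int r^{-N}\D\mu<\infty$. The sets $\{\sigma>1\}$ and
$\{\sigma\le r^{-N}\}$ contribute a bounded amount to $\int p\,\sigma\D\mu$. For $j\ge0$,
the set $\{2^{-j-1}<\sigma\le2^{-j}\}\cap\{\sigma>r^{-N}\}$ lies in $\{r>2^{j/N}\}$. By
\eqref{E-level} it contributes at most a constant times $p(2^{j/N})$. These numbers are
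summable because $\bar p<\infty$. By the symmetry of $G_n$ we conclude that
\[
\int_{B_1}G_n(w\mathbf 1_\cT)=\int p\,\sigma\D\mu\lesssim1\,.
\]
By \eqref{E-W} and comparison, $c_1G_nw\le W+C_2G_n(w\mathbf 1_\cT)$. Hence
$\int_{B_1}G_nw\lesssim1$. For a fixed nonzero $0\le\eta\in C_c^\infty(B_{1/2})$ we have
$\int G_nw\;\cI\eta\le0$, and $\cI\eta\gtrsim r^{-\beta}$ outside $B_1$. It follows that
$T_1(G_nw)\lesssim1$. By Lemma~\ref{LA3}, $\psi=\lim_nG_nw$ satisfies \eqref{E-goal}.

\smallskip\noindent\textbf{Step 4.} \emph{The type and the eigenvalue.}
For both values of $q$ we have $K_0\le K\lesssim K_0$, and $K=K_0$ for $|x-y|<\delta$.
So \eqref{E-LF} remains valid for $\cL$ and $K$. With \eqref{E-mass} this gives
\[
c\lesssim\rho^{-\alpha}\,,\qquad |c|\lesssim\rho^{-\alpha}+(P+\bar t)/h\,.
\]
If $q=1$, the left-hand side of \eqref{E-drift} vanishes for $s\le\rho$ and is
$O(s^{1-\alpha})$ for $s\asymp\rho$. Thus $\cI$ is of type $(\omega_k)$. Moreover
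$|c|\lesssim\rho^{-\alpha}$ everywhere in case (i), and on $\cT$ in case (ii), since
$P\gtrsim1$ there.

As $\cI h=0$, we have $\lambda_1(\cI)\ge0$. Fix $L$. On functions supported in
$B_L(ne_1)$, the operator $\cI$ acts in that ball as $\cL_0$ plus a potential which tends
to $0$ as $n\to\infty$. Hence $\lambda_1(\cI)\le\lambda(\cL_0,B_L)$. The Rayleigh quotient
shows that this tends to $0$ as $L\to\infty$. So $\lambda_1(\cI)=0$. In case (ii),
\eqref{E-goal} and comparison give $\tau\le\psi$, and (ii) is proved.

\smallskip\noindent\textbf{Step 5.} \emph{A second eigenfunction in case \textup{(i)}.}
Note that $h\le r^{-d\epsilon}\omega^{d-1}\to0$ at infinity. Take a smooth
$\chi\colon\RR\to[0,1]$ with $\chi(s)+\chi(-s)=1$ and $\chi=1$ on $[\frac12,\infty)$. Put
$\eta=\chi(x_1/r)$ and $h_+=\eta h$. Then
\[
\cI h_+(x)=\cL\bigl[(\eta-\eta(x))h\bigr](x)=O(w)\,.
\]
Indeed, the points with $|y-x|\ge r/16$ contribute $O(w)$ by \eqref{E-mass}. If
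$|x_1|\ge3r/4$, then $\eta$ is constant on $B_{r/16}(x)$. Otherwise $\delta\ge r/2$, and
the remaining contribution is $O(r^{-\alpha}h)=O(w)$.

The function $u_n=h_++G_n(\cI h_+)$ solves $\cI u_n=0$ in $B_n$ and equals $h_+$ outside.
By comparison $0\le u_n\le h$. Since $\cI$ commutes with $x\mapsto-x$, we also have
$u_n(x)+u_n(-x)=h(x)$. By Lemma~\ref{LA3} and dominated convergence, a subsequence converges
to a solution $u$ with the same two properties. In particular $u$ is positive.

Suppose that $u$ is proportional to $h$. Then $u=h/2$. Let $\psi_*=\lim_nG_nw\le\psi$, which
solves $\cI\psi_*=-w$. From $|u_n-h_+|\lesssim G_nw$ we get $h\lesssim\psi_*$ on
$\{|x_1|\ge r/2\}$. Elsewhere $\delta\asymp r$, and so $h\lesssim w\rho^\alpha$. For any $x$,
a standard bump function $\phi\ge0$ supported in $B_{\rho/2}(x)$ with $\phi(x)=1$ satisfies
$-\cI\phi\lesssim\rho^{-\alpha}\mathbf 1_{B_{\rho/2}(x)}$. Comparison with it shows that
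$w\rho^\alpha\lesssim\psi_*$. Thus $h\le C_4\psi_*$ in $\Rd$ for some $C_4$. Comparison in
$B_n$ now gives $h\le C_4(\psi_*-G_nw)$, and the right-hand side tends to $0$. This
contradiction completes the proof.
\end{proof}

\begin{corollary}
Suppose that $b$ is bounded and $\sup c<\infty$. If $d+\alpha\le q+1$, then $\lambda_1(\cI)$
is simple, and a principal eigenfunction exists if and only if the torsion function of
$\cI+\lambda_1(\cI)$ is infinite. If $d+\alpha>q+1$, each of these assertions fails for some
such operator in $\Rd$.
\end{corollary}

\begin{proof}
We have $\lambda_1(\cI)\ge-\sup c$, and $\cI+\lambda_1(\cI)$ is of type $(2^k)$ by
Remark~\ref{R-type}. For $\omega_k=2^k$, each of \eqref{E-testE} and \eqref{E-testS} holds
exactly when $\beta\le q+1$. Apply Theorems~\ref{T-exist}, \ref{T-simple} and~\ref{T-sharp}.
\end{proof}

\begin{remark}
Assume (H2). If $d+\alpha<3$, both tests hold for every locally bounded $c$. If $d+\alpha=3$,
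they hold whenever $c^+$ grows at most polynomially. If $d+\alpha>3$ and
$c\le C|x|^{-\alpha}(\log|x|)^\gamma$ at infinity with $\gamma\ge0$, then
$\omega_k\asymp k^{\gamma/\alpha}$. In this class, uniqueness of positive solutions holds
exactly when $\gamma(d+\alpha-3)\le\alpha$, and the existence criterion holds exactly when
$\gamma(d+\alpha-3)\le2\alpha$.
\end{remark}

\appendix
\section{The Dirichlet problem and local estimates}\label{Appen}

Under (H1), $\lambda(\cI,B_n)$ is the supremum of the $\lambda$ for which $\cI+\lambda$ has a
positive supersolution in $B_n$. It is attained by a positive eigenfunction vanishing outside
$B_n$ \cite[Theorem~A.1]{ABR}. If it is positive, every bounded subsolution in $B_n$ that is
nonpositive outside $B_n$ is nonpositive \cite[Corollary~A.1]{ABR}. These results place no
restriction on the support of the kernel. Under (H2), $\lambda(\cI,B_n)$ is the minimum of
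$Q(\phi,\phi)/\int\phi^2$ over the nonzero $\phi\in\cH$ that vanish outside $B_n$. We always
take $n$ so large that $B_n$ meets $\Omega$.

\begin{lemma}\label{LA1}
The following hold.
\begin{itemize}
\item[(a)] If $u\ge0$, $u\not\equiv0$ and $\cI u\le0$ in $B_R$, then $u$ is positive in $B_R$.
Under \textup{(H2)} we then have $Q(\phi,\phi)\ge0$ for all $\phi\in\cH$ with compact support
in $B_R$. In particular, $\lambda_1(\cI)\ge0$ if there is a positive supersolution in $\Rd$.
\item[(b)] Let $\lambda_1(\cI)\ge0$. If $\cI z\ge0$ in $B_n$ and $z\le0$ outside $B_n$, then
$z\le0$. For locally bounded $f$ there is a unique $G_nf$ that vanishes outside $B_n$ and
solves $\cI G_nf=-f$ in $B_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Under (H1), if $u$ vanishes at a point of $B_R$, then it vanishes in $B_R$ by the strong
maximum principle. Since $K>0$, this forces $u\equiv0$. Under (H2), let
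$\phi\in C_c^\infty(\Omega\cap B_R)$ and $u_\epsilon=u+\epsilon$. Testing with
$\phi^2/u_\epsilon$ gives Picone's inequality
\[
\frac12\iint u_\epsilon(x)u_\epsilon(y)
\Bigl(\frac\phi{u_\epsilon}(x)-\frac\phi{u_\epsilon}(y)\Bigr)^2K\D x\D y
\le\cE(\phi,\phi)-\int c\,\phi^2\frac u{u_\epsilon}\,.
\]
As $\epsilon\downarrow0$, the integrand on the left tends to $\infty$ where
$u(x)=0\ne\phi(x)$ and $u(y)>0$. So $u$ is positive in $B_R$. In the limit we get
$Q(\phi,\phi)\ge0$, and we conclude by density.

(b) We first show that $\lambda(\cI,B_n)>0$. Under (H1), multiply the eigenfunction of
$B_{n+2}$ by a cut-off function that equals $1$ on $B_n$ and is supported in $B_{n+1}$. The
product $\phi$ satisfies $\cI\phi\le-\epsilon$ in $B_n$ for some $\epsilon>0$, which proves
the claim. Under (H2), if $\lambda(\cI,B_n)=0$, then a nonnegative minimizer also minimizes
$Q$ among all compactly supported elements of $\cH$. It is thus a solution in $\Rd$, which
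contradicts (a) because $\Omega$ is unbounded.

Under (H1), comparison follows from the result quoted above, applied to $\max\{z,-N\}$ with
$N$ large. Solvability follows from the Fredholm alternative, since the zero order and
integral terms are compact perturbations of the local Dirichlet problem in $W^{2,p}(B_n)$.
Under (H2), use $Q(z^+,z^+)\le Q(z,z^+)\le0$ and the Lax--Milgram theorem.
\end{proof}

The next lemma is a version of the local bound of Di Castro--Kuusi--Palatucci \cite{DKP}; see
also Cozzi \cite{Co}. We recall the proof to show that neither $c^-$ nor $\Omega$ enters.

\begin{lemma}\label{LA2}
Assume \textup{(H2)}. If $c\le\Lambda\rho^{-\alpha}$ and $\cI z\ge-g$ in $B_{2\rho}(x)$ for a
constant $g\ge0$, then $z\le C\rho^\alpha\bigl(T_\rho(z^+;x)+g\bigr)$ in $B_\rho(x)$, where
$C=C(d,\alpha,\Lambda)$.
\end{lemma}

\begin{proof}
By scaling, take $\rho=1$ and $x=0$. Let $1\le r<s\le2$ and $\ell>T_1(z^+)+g$. Put
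\[
r_j=r+2^{-j}(s-r)\,,\qquad z_j=\bigl(z-(1-2^{-j})\ell\bigr)^+\,,\qquad
Y_j=\ell^{-2}\int_{B_{r_j}}z_j^2\,.
\]
Then $|\{z_{j+1}>0\}\cap B_{r_j}|\le4^{j+1}Y_j$ and
$\int_{B_{r_j}}z_{j+1}\le2^{j+1}\ell Y_j$. Let $\eta$ be the usual cut-off function between the
radii $r_{j+1}$ and $(r_j+r_{j+1})/2$, and put $\phi=z_{j+1}\eta$. Testing with
$z_{j+1}\eta^2$ and using \eqref{E-IMS}, we get
\[
\cE(\phi,\phi)\le\Gamma(z_{j+1},\eta)+\int(\Lambda z+g)z_{j+1}\eta^2
\le C\Bigl(\frac{2^j}{s-r}\Bigr)^{\beta+2}\ell^2Y_j\,.
\]
Keeping only the pairs with $\phi(y)=0$ in $\cE(\phi,\phi)$ shows that
$\int\phi^2\le C|\{\phi\ne0\}|^{\alpha/d}\cE(\phi,\phi)$. Hence
$Y_{j+1}\le C(2^j/(s-r))^{N}Y_j^{1+\alpha/d}$ with $N=N(d,\alpha)$. So $Y_j\to0$ provided that
$Y_0$ is at most a small constant times $(s-r)^{Nd/\alpha}$. This proves
\[
\sup_{B_r}z^+\le C(s-r)^{-Nd/(2\alpha)}\|z^+\|_{L^2(B_s)}+T_1(z^+)+g\,.
\]
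In particular $z^+$ is bounded in $B_{3/2}$. For $s\le3/2$ we use
$\|z^+\|^2_{L^2(B_s)}\le CT_1(z^+)\sup_{B_s}z^+$ to obtain
$\sup_{B_r}z^+\le\frac12\sup_{B_s}z^++C(s-r)^{-Nd/\alpha}(T_1(z^+)+g)$. Iterating over radii
whose gaps decrease in a sufficiently slow geometric progression gives the assertion.
\end{proof}

The last lemma accounts for the mass that may escape to infinity.

\begin{lemma}\label{LA3}
Let $u_n\ge0$ solve $\cI u_n=-f_n$ in $B_n$, where $f_n\to f$ uniformly, $f$ is bounded, and
$\sup_nT_1(u_n)<\infty$. Along a subsequence, $u_n$ converges a.e.\ and in $L^1_{\rm loc}$ to an
admissible $u$, the limit $\vartheta=\lim_nT_1(u_n)-T_1(u)\ge0$ exists, and
\[
-f-\Lambda\vartheta\le\cI u\le-f-\Lambda^{-1}\vartheta\quad\text{in }\Rd\,.
\]
\end{lemma}

\begin{proof}
Under (H1), the functions $\int u_n(y)K(\cdot,y)\D y$ are locally uniformly bounded. So $u_n$ is
bounded in $W^{2,p}_{\rm loc}$ for every $p<\infty$, by the local maximum principle and the
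interior $L^p$ theory \cite[Chapter~9]{GT}. Under (H2), $u_n$ is locally uniformly bounded by
Lemma~\ref{LA2}. Then \eqref{E-IMS} shows that $\eta u_n$ is bounded in $\cH$ for each cut-off
function $\eta$. We extract a subsequence that converges weakly in these spaces, a.e.\ and in
$L^1_{\rm loc}$, and along which $T_1(u_n)$ converges.

For each large $R$, all terms of the equation pass to the limit except
$\int_{B_R^c}u_n(y)K(x,y)\D y$. As $|y|\to\infty$, the limit points of $(1+|y|)^\beta K(x,y)$ lie
in $[\Lambda^{-1},\Lambda]$, locally uniformly in $x$. Since
\[
\lim_{R\to\infty}\lim_{n\to\infty}\int_{B_R^c}\frac{u_n(y)}{(1+|y|)^{\beta}}\D y=\vartheta\,,
\]
the assertion follows.
\end{proof}

\end{document}
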